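\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\wt}{wt}

\title[Polyhedral realizations as Newton-Okounkov convex bodies]{Polyhedral realizations as Newton-Okounkov convex bodies: a proof by the tensor product rule}
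\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 17B37; Secondary 05E10, 14M15, 14M25}
\keywords{Newton-Okounkov bodies, Schubert varieties, Kashiwara embeddings, global bases}

\begin{abstract}
A theorem of Fujita and Naito says that a highest term valuation on a Schubert variety sends the upper global basis to the Kashiwara embedding of a Demazure crystal, so that its Newton-Okounkov convex body is a Nakashima-Zelevinsky polyhedral realization. We give a short proof from the tensor product rule and the defining property of global bases. The main observation is that, in a suitable tensor product, the first nonzero component of a global basis element is bar-invariant. Kashiwara's involution, string parameterizations and multiplication formulas for global bases are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

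\section{Introduction}

Newton-Okounkov convex bodies record the values that a valuation takes on the sections of all powers of a line bundle. They originate in work of Okounkov \cite{O}, and their general theory is due to Kaveh-Khovanskii \cite{KK} and Lazarsfeld-Musta\c{t}\u{a} \cite{LM}. They are usually hard to compute.

For Schubert varieties, some of them can be read off from crystal bases. Kaveh \cite{Kav} obtained Littelmann's string polytopes from a highest term valuation. With the opposite order on the variables, Fujita and Naito \cite{FN} obtained the polyhedral realizations of Nakashima and Zelevinsky \cite{NZ,N1,N2}. Our aim is a simpler proof of the latter theorem.

We first state it. Fix a simply-connected complex semisimple group $G$ with Borel subgroup $B$, Weyl group $W$, and Chevalley generators $E_j,F_j,h_j$ indexed by $j\in I$. A reduced word $\bi=(i_r,\ldots,i_1)$ for $w\in W$ provides birational coordinates
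\begin{equation}\label{chart}
t=(t_1,\ldots,t_r)\longmapsto g(t)B,\qquad g(t):=\exp(t_rF_{i_r})\cdots\exp(t_1F_{i_1}),
\end{equation}
on the Schubert variety $X(w)\subset G/B$. Write $v_\bi$ for the highest term valuation in these coordinates, for the lexicographic order $t_1>\cdots>t_r$. For a dominant integral weight $\lambda$, the space $H^0(X(w),\LL_\lambda)$ has the upper global basis $\{G^{\rm up}_{\lambda,w}(b)\}$, indexed by the Demazure crystal $\B_w(\lambda)$, and contains a distinguished section $\tau_\lambda$. The Kashiwara embedding $\Psi_\bi^{(\lambda,w)}\colon\B_w(\lambda)\hookrightarrow\Z^r$ gives rise to the polyhedral realization $\Delta_\bi^{(\lambda,w)}\subset\R^r$. The definitions are recalled in Sections 2 and 3.

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.2]{FN}}]
For all $w$, $\bi$ and $\lambda$ as above:
\begin{enumerate}
\item $\Psi_\bi^{(\lambda,w)}(b)=-v_\bi(G^{\rm up}_{\lambda,w}(b)/\tau_\lambda)$ for every $b\in\B_w(\lambda)$;
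\item $\Delta_\bi^{(\lambda,w)}=-\Delta(X(w),\LL_\lambda,v_\bi,\tau_\lambda)$.
\end{enumerate}
\end{theorem}

The proof in \cite{FN} relies on three results from the structure theory of crystal bases:
\begin{itemize}
\item the stability of $\B(\infty)$ and of the global basis under Kashiwara's involution $*$;
\item the description of the Kashiwara embedding of $b$ as the string parameterization of $b^*$;
\item Kashiwara's formula for the action of divided powers on the global basis.
\end{itemize}
The last formula is moved to the right-hand side by $*$, and then to functions on the unipotent group by Hopf duality. There it is compared with a description of $v_\bi$ by iterated derivatives and restrictions. This settles the case of the longest element of $W$, from which the general case is deduced. Fujita and Oya \cite[Sections 2 and 3]{FO} revisit the theorem for perfect bases, with the same description of $v_\bi$.

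The proof below uses none of these three results, and it treats each $w$ directly. Expanding the exponentials in \eqref{chart} turns the theorem into a statement on the coefficients of divided power monomials in the global basis. To find these coefficients, we apply a global basis element to the highest weight vector of a tensor product $V_q(\mu)\otimes V_q(\nu)$, and take its components along the $i_1$-string at the top of $V_q(\nu)$. By the tensor product rule, only one component survives modulo $q$, and its position is the first entry of the Kashiwara embedding. On the other hand, the first nonzero component is bar-invariant, so it cannot vanish modulo $q$. The two components are therefore the same, and induction finishes the proof. From the theory of crystal bases we quote only the basic theorems of \cite{Kas1}, listed in Proposition \ref{basic}, and the existence of the objects named in the theorem.

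Several ingredients have earlier sources. Our tensor product is the one that Kashiwara uses to construct his embedding \cite[\S 2.2]{Kas2}, and Lemma \ref{class} is essentially his computation. Lemma \ref{first} is akin to the triangularity of Lusztig's canonical bases of tensor products \cite[Chapter 27]{Lus}. The relation between monomials and string parameters goes back to \cite{BZ,Lit}, and monomials are used to compute valuations by Fang, Fourier and Littelmann \cite{FFL}. The coefficient identity in Proposition \ref{coeff} is known in another form (see Remark \ref{star}). Our contribution is the direct passage from the tensor product rule to this identity by bar-invariance.

\section{Polyhedral realizations of crystal bases}

\subsection{Crystal bases and global bases}

We follow the conventions of \cite{Kas1}. Let $\alpha_j$ and $\varpi_j$ be the simple roots and the fundamental weights. The quantized enveloping algebra over $\Q(q)$ has generators $e_j,f_j,K_j^{\pm1}$, where $K_j$ acts on vectors of weight $\xi$ by $q_j^{\langle\xi,h_j\rangle}$. Its coproduct sends $f_j$ to $f_j\otimes1+K_j\otimes f_j$, and hence acts on divided powers by
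\begin{equation}\label{coproduct}
f_j^{(k)}\longmapsto\sum_{s=0}^k q_j^{-s(k-s)}f_j^{(k-s)}K_j^s\otimes f_j^{(s)}.
\end{equation}
The subalgebra $U_q^-$ generated by the $f_j$ is graded by \emph{height}, each $f_j$ having height one. For a dominant integral weight $\lambda$, the irreducible module $V_q(\lambda)$ with highest weight vector $v_\lambda$ has the usual presentation \cite[\S\S 5.9, 5.15]{Jan}:
\begin{equation}\label{annihilator}
\{u\in U_q^-\mid uv_\lambda=0\}=\sum_{j\in I}U_q^-f_j^{\langle\lambda,h_j\rangle+1}.
\end{equation}
Let $U^-_\Q$ be the $\Q[q,q^{-1}]$-algebra generated by the $f_j^{(k)}$, and put $V_\Q(\lambda):=U_\Q^-v_\lambda$. The bar involution is the ring automorphism of $U_q^-$ that fixes each $f_j$ and inverts $q$. It acts on $V_q(\lambda)$ by $\overline{uv_\lambda}:=\overline{u}v_\lambda$.

Let $A\subset\Q(q)$ be the local ring at $q=0$. The vectors obtained from $1\in U_q^-$ by the Kashiwara operators $\tf_j$ span an $A$-lattice $L(\infty)$, and their classes modulo $q$ form a $\Q$-basis $\B(\infty)$ of $L(\infty)/qL(\infty)$. Starting from $v_\lambda$ and discarding zero classes gives $L(\lambda)$ and $\B(\lambda)$ in the same way. The classes of $1$ and $v_\lambda$ are written $b_\infty$ and $b_\lambda$. In both crystals,
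\[
\varepsilon_j(b)=\max\{k\mid\tilde e_j^kb\neq0\},\qquad\varphi_j(b)=\varepsilon_j(b)+\langle\wt(b),h_j\rangle.
\]
For $b\in\B(\lambda)$, we have $\tf_jb\ne0$ exactly when $\varphi_j(b)>0$.

\begin{prop}[{\cite[Theorems 1, 5 and 6]{Kas1}}]\label{basic}
Let $\lambda,\mu,\nu$ be dominant integral weights.
\begin{enumerate}
\item The lattice $L(\mu)\otimes_AL(\nu)$ is stable under each $\tf_j$. Modulo $q$, for $b_1\in\B(\mu)$ and $b_2\in\B(\nu)$,
\[
\tf_j(b_1\otimes b_2)=
\begin{cases}
b_1\otimes\tf_jb_2&\text{if }\varphi_j(b_1)\le\varepsilon_j(b_2),\\
\tf_jb_1\otimes b_2&\text{otherwise}.
\end{cases}
\]
\item The map $u\mapsto uv_\lambda$ sends $L(\infty)$ onto $L(\lambda)$. Its reduction $\pi_\lambda$ modulo $q$ commutes with each $\tf_j$, and maps $\{b\in\B(\infty)\mid\pi_\lambda(b)\ne0\}$ bijectively onto $\B(\lambda)$. On this set, $\varphi_j(\pi_\lambda(b))=\varphi_j(b)+\langle\lambda,h_j\rangle$.
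\item Every class in $L(\infty)/qL(\infty)$ has a unique bar-invariant lift in $L(\infty)\cap U_\Q^-$. The lifts $G_q(b)$ of the elements $b\in\B(\infty)$ form a $\Q[q,q^{-1}]$-basis of $U_\Q^-$, the lower global basis. The same holds for $L(\lambda)$, $V_\Q(\lambda)$ and $\B(\lambda)$, where the lifts are written $G_{q,\lambda}(b)$.
\end{enumerate}
\end{prop}

By the uniqueness in (3), and with $G_{q,\lambda}(0):=0$, we have
\begin{equation}\label{projection}
G_q(b)v_\lambda=G_{q,\lambda}(\pi_\lambda(b))\qquad(b\in\B(\infty)).
\end{equation}
For $x\in U_q^-$, we write $[x:b]$ for the coefficient of $G_q(b)$ in $x$.

\subsection{Polyhedral realizations of Demazure crystals}

Consider a sequence of indices $i_1,i_2,\ldots$ in which every element of $I$ occurs infinitely often. (It is customary to require $i_k\ne i_{k+1}$, but the construction does not use this.) Let $\Z^\infty$ be the set of finitely supported integer sequences $\ba=(a_1,a_2,\ldots)$, and put
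\[
\sigma_k(\ba):=a_k+\sum_{l>k}\langle\alpha_{i_l},h_{i_k}\rangle a_l,\qquad
\wt(\ba):=-\sum_ka_k\alpha_{i_k},\qquad
\varepsilon_j(\ba):=\max_{k:\,i_k=j}\sigma_k(\ba),
\]
and $\varphi_j(\ba):=\varepsilon_j(\ba)+\langle\wt(\ba),h_j\rangle$. The operator $\tf_j$ adds $1$ to $a_k$, where $k$ is the least position with $i_k=j$ and $\sigma_k(\ba)=\varepsilon_j(\ba)$.

The \emph{Kashiwara embedding} is the unique map $\Psi\colon\B(\infty)\to\Z^\infty$ that sends $b_\infty$ to $0$ and commutes with all $\tf_j$. It exists, is injective, and preserves $\wt$, $\varepsilon_j$ and $\varphi_j$ \cite[Theorem 2.5]{NZ}. This is all we quote about it.

Write $\ba=(a,\ba')$, and regard $\ba'$ as an element of the crystal attached to the shifted sequence $i_2,i_3,\ldots$. Since $\sigma_1(\ba)=a-\langle\wt(\ba'),h_{i_1}\rangle$, the definition of $\tf_j$ reads
\begin{equation}\label{rule}
\tf_j(a,\ba')=
\begin{cases}
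(a+1,\ba')&\text{if $j=i_1$ and }\varphi_j(\ba')\le a,\\
(a,\tf_j\ba')&\text{otherwise}.
\end{cases}
\end{equation}

Now suppose that $\bi=(i_r,\ldots,i_1)$ is a reduced word for $w$. The \emph{Demazure crystal} is
\[
\B_w(\lambda):=\{\tf_{i_r}^{m_r}\cdots\tf_{i_1}^{m_1}b_\lambda\mid m_1,\ldots,m_r\ge0\}\setminus\{0\}.
\]
For $b$ in this set, let $\hat b=\tf_{i_r}^{m_r}\cdots\tf_{i_1}^{m_1}b_\infty$ be its unique preimage in $\B(\infty)$ under $\pi_\lambda$. Then $\Psi(\hat b)$ vanishes beyond position $r$. Indeed, if $\ba$ has nonnegative entries and vanishes beyond position $k$, then $\sigma_k(\ba)\ge0=\sigma_l(\ba)$ for $l>k$, so $\tf_{i_k}\ba$ also vanishes beyond position $k$.

\begin{defi}[{\cite{N1,N2}, \cite[\S 2.3]{FN}}]
The embedding $\Psi_\bi^{(\lambda,w)}\colon\B_w(\lambda)\hookrightarrow\Z^r$ is defined by
\[
\Psi(\hat b)=(\Psi_\bi^{(\lambda,w)}(b),0,0,\ldots).
\]
Let $\mathcal S_\bi^{(\lambda,w)}$ be the set of pairs $(k,\Psi_\bi^{(k\lambda,w)}(b))$ with $k\in\Z_{>0}$ and $b\in\B_w(k\lambda)$. The \emph{polyhedral realization} $\Delta_\bi^{(\lambda,w)}$ is the set of $\ba\in\R^r$ such that $(1,\ba)$ lies in the smallest closed cone containing $\mathcal S_\bi^{(\lambda,w)}$.
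\end{defi}

\section{Newton-Okounkov convex bodies of Schubert varieties}

\subsection{Newton-Okounkov convex bodies}

Order $\Z^r$ lexicographically, comparing first entries first, and write $t^\bc:=t_1^{c_1}\cdots t_r^{c_r}$. For a nonzero polynomial in $t$, the value of $v_\bi$ is minus the largest exponent that occurs. This extends to a valuation on $\C(t_1,\ldots,t_r)$, which is identified with $\C(X(w))$ by \eqref{chart}.

Setting $q=1$ in $V_\Q(\lambda)$ and extending scalars to $\C$ gives the irreducible $G$-module $V(\lambda)$. The operator $f_j^{(k)}$ becomes $F_j^{(k)}:=F_j^k/k!$, and $G_{q,\lambda}(b)$ becomes a vector $G^{\rm low}_\lambda(b)$. The vectors $G^{\rm low}_\lambda(b)$ with $b\in\B_w(\lambda)$ form a basis of the Demazure module $V_w(\lambda)$, the $B$-module generated by the weight space of weight $w\lambda$ \cite[\S 3.2]{Kas2}.

The map $gB\mapsto\C gv_\lambda$ sends $X(w)$ into $\mathbb P(V_w(\lambda))$, and $\LL_\lambda$ is the pullback of $\mathcal O(1)$. Pulling back sections identifies $V_w(\lambda)^*$ with $H^0(X(w),\LL_\lambda)$ \cite[Corollary 8.1.26]{Kum}. Let $\{G^{\rm up}_{\lambda,w}(b)\}$ be the basis dual to $\{G^{\rm low}_\lambda(b)\mid b\in\B_w(\lambda)\}$. Let $\tau_\lambda$ be the functional that is $1$ on $v_\lambda$ and $0$ on the other weight spaces.

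\begin{defi}
Let $S(X(w),\LL_\lambda,v_\bi,\tau_\lambda)$ be the set of pairs $(k,v_\bi(\sigma/\tau_\lambda^k))$ with $k\in\Z_{>0}$ and $0\ne\sigma\in H^0(X(w),\LL_\lambda^{\otimes k})$. The \emph{Newton-Okounkov convex body} $\Delta(X(w),\LL_\lambda,v_\bi,\tau_\lambda)$ is the set of $\ba\in\R^r$ such that $(1,\ba)$ lies in the smallest closed cone containing this set.
\end{defi}

\subsection{Sections as polynomials}

For $\bc\in\Z_{\ge0}^r$, put $f^{(\bc)}:=f_{i_r}^{(c_r)}\cdots f_{i_1}^{(c_1)}\in U_\Q^-$.

\begin{lem}\label{expansion}
For $b\in\B_w(\lambda)$, we have
\[
G^{\rm up}_{\lambda,w}(b)/\tau_\lambda=\sum_{\bc\in\Z_{\ge0}^r}[f^{(\bc)}:\hat b]\big|_{q=1}\,t^\bc.
\]
\end{lem}

\begin{proof}
Since $\tau_\lambda(g(t)v_\lambda)=1$, the left-hand side is the coefficient of $G^{\rm low}_\lambda(b)$ in
\[
g(t)v_\lambda=\sum_\bc t^\bc\,F_{i_r}^{(c_r)}\cdots F_{i_1}^{(c_1)}v_\lambda.
\]
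By \eqref{projection}, the coefficient of $G_{q,\lambda}(b)$ in $f^{(\bc)}v_\lambda$ is $[f^{(\bc)}:\hat b]$. Now set $q=1$.
\end{proof}

\section{Main result}

\subsection{Statement of the main result}

Part (1) of the theorem in the introduction follows from the next statement, which is proved in \S\ref{proofsection}. Part (2) is its corollary.

\begin{thm}\label{main}
For any reduced word $\bi$ for $w\in W$, any dominant integral weight $\lambda$, and any $b\in\B_w(\lambda)$, the highest term of $G^{\rm up}_{\lambda,w}(b)/\tau_\lambda$ is $t^\ba$, where $\ba=\Psi_\bi^{(\lambda,w)}(b)$.
\end{thm}

\begin{cor}
The map $(k,\ba)\mapsto(k,-\ba)$ carries $S(X(w),\LL_\lambda,v_\bi,\tau_\lambda)$ onto $\mathcal S_\bi^{(\lambda,w)}$. Consequently, $\Delta_\bi^{(\lambda,w)}=-\Delta(X(w),\LL_\lambda,v_\bi,\tau_\lambda)$.
\end{cor}

\begin{proof}
We have $\LL_\lambda^{\otimes k}=\LL_{k\lambda}$ and $\tau_\lambda^k=\tau_{k\lambda}$. By Theorem \ref{main}, the polynomials $G^{\rm up}_{k\lambda,w}(b)/\tau_{k\lambda}$ have the pairwise distinct highest exponents $\Psi_\bi^{(k\lambda,w)}(b)$. The highest exponent of any nonzero linear combination of them is therefore one of these. This proves the first assertion, and the second follows by passing to closed cones.
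\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofsection}

Let $\Psi$ and $\Psi'$ be the Kashiwara embeddings for a sequence $i_1,i_2,\ldots$ and for its shift $i_2,i_3,\ldots$, and put $i:=i_1$. Fix an integer $d>0$, which will serve as a bound on heights, and set
\[
\mu:=2d\sum_{j\ne i}\varpi_j,\qquad\nu:=d\varpi_i.
\]
For $0\le n\le d$, the weight space of $V_q(\nu)$ of weight $\nu-n\alpha_i$ is spanned by $f_i^{(n)}v_\nu=\tf_i^nv_\nu$. This vector also generates the corresponding weight spaces of $L(\nu)$ and of $V_\Q(\nu)$. Define a linear map $D_n\colon U_q^-\to V_q(\mu)$ by
\[
x(v_\mu\otimes v_\nu)=D_n(x)\otimes f_i^{(n)}v_\nu+(\text{terms whose second factor has another weight}).
\]
By \eqref{coproduct}, $D_n$ maps $U_\Q^-$ into $V_\Q(\mu)$.

Since $\langle\mu,h_i\rangle=0$, we have $f_i^{(m)}(v_\mu\otimes v_\nu)=v_\mu\otimes f_i^{(m)}v_\nu$. Applying $u\in U_q^-$ to this vector gives $uv_\mu\otimes f_i^{(m)}v_\nu$ plus terms whose second factor has lower weight. Hence
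\begin{equation}\label{triangular}
D_n(uf_i^{(m)})=\delta_{n,m}\,uv_\mu\qquad(0\le n\le m\le d).
\end{equation}

We first compute modulo $q$.

\begin{lem}\label{class}
Let $b\in\B(\infty)$ have height at most $d$. Then $\Psi(b)=(a,\Psi'(b'))$ for some $a\ge0$ and some $b'\in\B(\infty)$ with $\pi_\mu(b')\ne0$. Moreover, $G_q(b)(v_\mu\otimes v_\nu)$ lies in $L(\mu)\otimes_AL(\nu)$, and its class modulo $q$ is $\pi_\mu(b')\otimes\tf_i^ab_\nu$.
\end{lem}

\begin{proof}
The vector $v_\mu\otimes v_\nu$ generates a copy of $V_q(\mu+\nu)$. The inclusion of this submodule commutes with the $\tf_j$, so it maps $L(\mu+\nu)$ into $L(\mu)\otimes_AL(\nu)$. Thus $G_q(b)(v_\mu\otimes v_\nu)$ lies in the latter lattice. Its class $\theta(b)$ is the image of $\pi_{\mu+\nu}(b)$, and therefore $\theta(\tf_jb)=\tf_j\theta(b)$.

For $b=b_\infty$, take $a=0$ and $b'=b_\infty$. Suppose that the lemma holds for an element $b$ of height less than $d$; we prove it for $\tf_jb$. Both $a$ and the height of $b'$ are less than $d$, so
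\[
\varepsilon_j(\tf_i^ab_\nu)=\delta_{i,j}\,a,\qquad
\varphi_i(\pi_\mu(b'))=\varphi_i(b'),\qquad
\varphi_j(\pi_\mu(b'))\ge2d+\langle\wt(b'),h_j\rangle>0\quad(j\ne i).
\]
By the tensor product rule, $\tf_j$ acts on the second factor of $\theta(b)$ exactly when $j=i$ and $\varphi_i(b')\le a$. This is the first case of \eqref{rule}, and then $(a+1,b')$ is the required pair for $\tf_jb$. In all other cases $\varphi_j(\pi_\mu(b'))>0$, so $\pi_\mu(\tf_jb')=\tf_j\pi_\mu(b')\ne0$, and $(a,\tf_jb')$ is the required pair.
\end{proof}

As $\Psi$ and $\Psi'$ are injective, the pair $(a,b')$ depends only on $b$, and it determines $b$. We write $a=a(b)$. The next lemma lifts Lemma \ref{class} from a congruence to an equality.

\begin{lem}\label{first}
If $b\in\B(\infty)$ has height at most $d$, then
\[
D_n(G_q(b))=\delta_{n,a(b)}\,G_{q,\mu}(\pi_\mu(b'))\qquad(0\le n\le a(b)).
\]
\end{lem}

\begin{proof}
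Write $G_q(b)=uf_i^{(m)}$ with $u\in U_q^-$ homogeneous and $m$ as large as possible. Since $G_q(b)$ and $f_i^{(m)}$ are bar-invariant, we may replace $u$ by $(u+\overline u)/2$ and assume that $\overline u=u$. By maximality, $u\notin U_q^-f_i$. As $u$ has height at most $d$, it follows from \eqref{annihilator} that $uv_\mu\ne0$. By \eqref{triangular},
\[
D_n(G_q(b))=0\quad(n<m),\qquad D_m(G_q(b))=uv_\mu.
\]
So $uv_\mu$ is bar-invariant and lies in $V_\Q(\mu)$. By Lemma \ref{class}, it also lies in $L(\mu)$, with class $\delta_{m,a(b)}\,\pi_\mu(b')$. By Proposition \ref{basic} (3), such a vector is determined by its class. Since $uv_\mu\ne0$, we conclude that $m=a(b)$ and $uv_\mu=G_{q,\mu}(\pi_\mu(b'))$.
\end{proof}

\begin{prop}\label{coeff}
For $b\in\B(\infty)$, $u\in U_q^-$ and $m\ge a(b)$, we have
\[
[uf_i^{(m)}:b]=\delta_{m,a(b)}\,[u:b'].
\]
\end{prop}

\begin{proof}
We may assume that $x:=uf_i^{(m)}$ is nonzero and homogeneous of weight $\wt(b)$, since components of other weights contribute to neither side. Take $d$ at least the height of $b$. Let $n$ be the smallest among $m$ and the numbers $a(y)$, for $y\in\B(\infty)$ with $[x:y]\ne0$. Apply $D_n$ to $x=\sum_y[x:y]\,G_q(y)$. By \eqref{triangular} and Lemma \ref{first},
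\[
\delta_{n,m}\,uv_\mu=\sum_{\substack{\wt(y)=\wt(b)\\a(y)=n}}[x:y]\,G_{q,\mu}(\pi_\mu(y')).
\]
The vectors $G_{q,\mu}(\pi_\mu(y'))$ in this sum are distinct elements of the global basis. If $n<m$, then all their coefficients vanish, contrary to the choice of $n$. Hence $n=m$, which shows that $[x:b]=0$ when $a(b)<m$. When $a(b)=m$, compare the coefficients of $G_{q,\mu}(\pi_\mu(b'))$ on the two sides. By \eqref{projection}, this gives $[u:b']=[x:b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{expansion}, it suffices to show the following for every sequence $i_1,i_2,\ldots$ and every $b\in\B(\infty)$: if $\Psi(b)=(\ba,0,0,\ldots)$ with $\ba\in\Z^r$, then
\[
[f^{(\bc)}:b]=\delta_{\bc,\ba}\qquad\text{for all $\bc\in\Z_{\ge0}^r$ with $\bc\ge\ba$ lexicographically.}
\]
We use induction on $r$. If $r=0$, then $b=b_\infty$ and $f^{(\bc)}=1=G_q(b_\infty)$. If $r>0$, then $c_1\ge a_1=a(b)$, and Proposition \ref{coeff} gives
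\[
[f^{(\bc)}:b]=\delta_{c_1,a_1}\,[f_{i_r}^{(c_r)}\cdots f_{i_2}^{(c_2)}:b'].
\]
When $c_1=a_1$, we have $(c_2,\ldots,c_r)\ge(a_2,\ldots,a_r)$, and $\Psi'(b')=(a_2,\ldots,a_r,0,\ldots)$. The induction hypothesis for the shifted sequence now completes the proof.
\end{proof}

\section{An example and the relation with Kashiwara's involution}

\begin{ex}
Take $G=SL_3(\C)$, $\bi=(1,2,1)$ and $b=\tf_1^2\tf_2b_\infty$, so that $\Psi(b)=(1,1,1,0,\ldots)$. In this weight, the global basis consists of $G_q(b)=f_1^{(2)}f_2$ and $f_2f_1^{(2)}$, and the Serre relation says that their sum is $f_1f_2f_1$. Hence
\[
G_q(b)=uf_1,\qquad u=f_1f_2-(q+q^{-1})^{-1}f_2f_1.
\]
Here $u\notin U_\Q^-$, although $uv_\mu=f_1f_2v_\mu$ lies in $V_\Q(\mu)$. For $d\ge3$, formula \eqref{coproduct} gives
\[
D_0(G_q(b))=0,\qquad D_1(G_q(b))=f_1f_2v_\mu,\qquad D_2(G_q(b))=q^2f_2v_\mu.
\]
The first nonzero component is bar-invariant, while the next one is not. If $\pi_\lambda(b)\neq0$, then the polynomial of Lemma \ref{expansion} for $\pi_\lambda(b)$ is $t_1t_2t_3+t_2t_3^2$, with highest exponent $(1,1,1)$.
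\end{ex}

\begin{rem}\label{star}
The proof of Lemma \ref{first} shows that $a(b)$ is the largest $m$ with $G_q(b)\in U_q^-f_i^m$. In terms of Kashiwara's involution, one has $a(b)=\varepsilon_i(b^*)$ and $b'=(\tilde e_i^{a(b)}b^*)^*$; see \cite[\S 2.4]{NZ}. With this translation, Proposition \ref{coeff} is the right-handed form of a known property of global bases (compare \cite[Theorem 7]{Kas1} and \cite[Theorem 14.3.2]{Lus}), and at $q=1$ it is the extreme case of \cite[Lemma 4.6]{FN}. A reader who prefers to quote those results needs only Lemma \ref{expansion} and the final induction. The involution does occur in the standard constructions of global bases and of $\Psi$, but once these objects are given, the argument of \S\ref{proofsection} has no further need of it.
\end{rem}

\end{document}
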